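# Log-periodic power law bubbles and anti-bubbles selected after the fact: exact and optimal significance tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Log-periodic power laws are fitted to episodes that were picked, often by eye, because they contain a peak and a crash. We determine what such a selection can produce. We call a selection rule monotone if it never penalises a path for being lower between the same end points. The usual peak, run-up and crash criteria are of this kind. We prove that a Gaussian random walk chosen by any monotone rule is a free random walk plus a random convex trend, and that every convex trend can be imitated by selection. Selection can therefore create a power law acceleration, but it cannot favour oscillations that break convexity. This yields tests of log-periodicity that are valid at every sample size without knowledge of the rule, and a closed formula for the best possible power, which is attained. Selection at a peak costs asymptotically no power when there are many oscillations. A permutation test is exactly valid for returns with arbitrary tails, and the Gaussian results extend to anti-bubbles selected jointly on positively correlated markets.

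## 1. Introduction

Since the work of Sornette et al. (1996) and Feigenbaum and Freund (1996), many price run-ups ending in a crash have been described by the trend

$$F(t)=A+Bx^{z}+Cx^{z}\cos(\omega\ln x-\phi),\qquad x=t_c-t, \tag{1}$$

with $B<0$ and $0<z<1$. The second term is an acceleration towards the critical time $t_c$, and the third is a log-periodic oscillation. Taking $x=t-t_c$ gives an "anti-bubble". Johansen et al. (2000) derive (1) from a crash hazard rate driven by imitation between traders.

Johansen and Sornette (1999), hereafter JS, identified 22 bubbles on Latin-American and Asian markets and fitted 18 of them. They also fitted anti-bubbles to eight indices in 1994. Their main conclusion is that so many successes are unlikely to come from noise. However, the episodes were located by eye from their peaks and the ensuing falls, and the starting date was moved in about half of the cases. No error probability accounts for these choices.

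The significance of such fits has been debated since (Feigenbaum, 2001; Sornette and Johansen, 2001). Huang et al. (2000) and Zhou and Sornette (2002) simulated the Lomb periodogram under correlated noise. Bothmer (2003) gave a periodogram with an exact law for a random walk, and Filimonov et al. (2017) developed likelihood inference for $t_c$. These analyses treat the window as given, and a simulation can at best reproduce one specified way of choosing it. Yet the choice matters. Filimonov and Sornette (2012) showed numerically that selecting the peaks of a random walk creates power laws in volatility, and Boettiger and Hastings (2012) made a related point about early warning signals.

General statistical theory offers two remedies. One conditions on the selection event, which must then be known (Fithian et al., 2014; Lee et al., 2016). The other pays for protection against every selection from a list (Berk et al., 2013).

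This paper has two aims. The first is to characterise the artifacts of an unknown selection rule (Theorem 1). The second is to replace the informal argument of JS by tests that are exactly valid after selection and have optimal power (Theorems 2–5). To our knowledge, no earlier test of log-periodicity has such a guarantee.

Our tools are the Gaussian correlation argument of Pitt (1982) and Joag-Dev et al. (1983), and its analogue for permutations (Johnson et al., 2020). Testing a shape constraint by one-sided linear statistics is classical (Barlow et al., 1972; Dümbgen and Spokoiny, 2001). What is new is that selection acts exactly like a convex trend, with the consequences drawn below. The results are theoretical, and no price series is re-analysed.

## 2. Selected bubbles

### 2.1 Speculative bubbles

Fix a window of $n\ge2$ days. Let $X_k$ be the logarithm of the index, or the index itself if that is the variable with additive noise, and set $X_0=0$. The returns are

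$$r_k=X_k-X_{k-1}=\mu_k+\sigma\varepsilon_k,\qquad k=1,\dots,n .$$

The trend is $F_k=\mu_1+\dots+\mu_k$, and $P_F$ is the law of the path. The trend is *convex* if $\mu_k$ is nondecreasing. Constant drifts and all pure power laws ($C=0$ in (1)) are convex.

Define the *decelerations*
$$Y_k=r_k-r_{k+1},\qquad 1\le k<n.$$
A *bump* is a nonzero sequence $G_k\ge0$ with $G_0=G_n=0$. We write $g_k=G_k-G_{k-1}$ and $|g|$ for the Euclidean norm. Summation by parts gives

$$\sum_{k=1}^n g_kr_k=\sum_{k=1}^{n-1}G_kY_k . \tag{2}$$

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $c_\alpha=\Phi^{-1}(1-\alpha)$.

### 2.2 Classification of selection rules

A *selection rule* is a measurable function $s(X_1,\dots,X_n)\in[0,1]$, the probability that the window is retained. Returns outside the window are assumed independent of the noise inside it, and are averaged into $s$. The selected law $P_F^s$ is defined by
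$$E_F^s\psi=E_F[s\psi]/E_F[s],$$
where the denominator is assumed positive.

#### 2.2.1 Monotone rules

A rule is *monotone* if it is nonincreasing in each of $X_1,\dots,X_{n-1}$. Its dependence on $X_n$ is unrestricted. The following requirements are monotone.

1. The last day is the highest point of a given period.
2. The rise from the lowest point of that period to the last day exceeds a threshold.
3. A crash or a bear market follows.
4. The mean return in the last part of the window exceeds that in the first part by a given amount.
5. For an anti-bubble, the first day is the highest point and the fall from it exceeds a threshold.

Products, maxima and mixtures of monotone rules are monotone. An observer may thus combine these criteria with thresholds that are never written down.

A test $\chi(X)\in[0,1]$ is *selection-proof at level $\alpha$* if $E_0^s\chi\le\alpha$ for every monotone rule $s$. Here $P_0$ is the driftless Gaussian random walk.

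#### 2.2.2 Other rules

Some restriction is necessary, since an observer who keeps only the paths that a test rejects defeats that test. A preference for visible oscillations is not monotone, and neither is a minimum time from trough to peak. If a monotone rule is followed by an arbitrary screening that keeps a fraction $q$ of the candidates, our error bounds hold with $\alpha/q$ in place of $\alpha$. Choosing the first fitted date from the data needs no such correction (Section 2.3.2).

### 2.3 Gaussian returns

In this subsection the $\varepsilon_k$ are independent standard normal variables and $\sigma$ is known.

#### 2.3.1 Identification of the artifacts

**Theorem 1.** *(a) Let $F$ be convex and $s$ monotone. For every bounded measurable $f$ that is nondecreasing in each coordinate,*

$$E_F^sf(Y)\le E_0f(Y). \tag{3}$$

*A path with law $P_F^s$ can be constructed as $W+K$, where $W$ has law $P_0$ and $K$ is a random convex sequence, in general dependent on $W$.*

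*(b) For every convex $F$ there are monotone rules $s_M$ such that $P_0^{s_M}\to P_F$ in total variation.*

We use the following form of Pitt's argument.

**Lemma.** *Let $\eta$ and $\beta$ be jointly Gaussian centred vectors, each with a density, and suppose $c_{kl}=\mathrm{Cov}(\eta_k,\beta_l)\ge0$ for all $k,l$. If $f$ is nondecreasing and $h$ is nonincreasing, both bounded and measurable, then $\mathrm{Cov}(f(\eta),h(\beta))\le0$.*

*Proof.* Let $\beta'$ be a copy of $\beta$ independent of $(\eta,\beta)$, and put $\beta^\rho=\rho\beta+\sqrt{1-\rho^2}\,\beta'$. For smooth $f,h$ with bounded derivatives, Gaussian integration by parts gives
$$\frac{d}{d\rho}E[f(\eta)h(\beta^\rho)]=\sum_{k,l}c_{kl}\,E[\partial_kf(\eta)\,\partial_lh(\beta^\rho)]\le0 .$$
Integrate over $0<\rho<1$. In general, convolve $f$ and $h$ with narrow Gaussian kernels. This preserves bounds and monotonicity, and the convolutions converge almost everywhere. ∎

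*Proof of Theorem 1.* (a) Put
$$W_k=\sigma\sum_{i\le k}\varepsilon_i,\qquad \beta_k=W_k-\tfrac knW_n,\qquad \eta_k=\sigma(\varepsilon_k-\varepsilon_{k+1}).$$
The pair $(\eta,\beta)$ is independent of $W_n$, and for $k,l<n$,
$$\mathrm{Cov}(\eta_k,\beta_l)=\sigma^2\big(\mathbf 1_{k\le l}-\mathbf 1_{k+1\le l}\big)=\sigma^2\delta_{kl}.$$
Given $W_n$, the rule $s$ is a nonincreasing function of $\beta$. The Lemma therefore gives, for *every* trend $F$,

$$E_F^sf(\eta)\le Ef(\eta). \tag{4}$$

If $F$ is convex, then $Y_k=\eta_k+\mu_k-\mu_{k+1}\le\eta_k$, and (3) follows.

By Strassen's theorem (Strassen, 1965; Kamae et al., 1977), (3) implies that a selected vector $Y$ and a free vector $\eta$ can be coupled so that $Y\le\eta$ coordinatewise. Complete $Y$ to a selected path $X$, and $\eta$ to a free walk $W$, using their conditional laws. Then $K=X-W$ satisfies $2K_k-K_{k-1}-K_{k+1}=Y_k-\eta_k\le0$, so it is convex.

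(b) The likelihood ratio $L=dP_F/dP_0$ satisfies
$$\sigma^2\ln L=\mu_nX_n-\sum_{k<n}(\mu_{k+1}-\mu_k)X_k-\tfrac12|\mu|^2 .$$
For convex $F$ this is nonincreasing in $X_1,\dots,X_{n-1}$, so $s_M=\min(1,L/M)$ is monotone. The density of $P_0^{s_M}$ is proportional to $\min(L,M)$, and it converges to $L$ in $L^1(P_0)$ as $M\to\infty$. ∎

Applying (b) with the rules $s\,s_M$ shows that a selection-proof test automatically has level $\alpha$ under every convex trend combined with every monotone rule. Hence no selection-proof test has power against a pure power law.

The rules $s_M$ may be very selective, but the effect is present for ordinary peaks too. Near its maximum a Brownian path is a meander (Denisov, 1984), and its mean depth $j$ days before the peak is approximately $\sigma\sqrt{8j/\pi}$. This is a power law with $z=1/2$.

#### 2.3.2 Results

For a bump $G$ define
$$T_G=\frac{\sum_kg_kr_k}{\sigma|g|}.$$
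For any trend $F$, let $F^*$ be its greatest convex minorant on $\{0,\dots,n\}$, with increments $\mu_k^*$. Put

$$\Delta=\Delta(F)=|\mu-\mu^*|/\sigma . \tag{5}$$

**Theorem 2.** *(a) Let $\mathcal G$ be any family of bumps, and let $q_\alpha$ be the upper $\alpha$-quantile of $T_{\mathcal G}=\sup_{G\in\mathcal G}T_G$ under $P_0$. The test $T_{\mathcal G}>q_\alpha$ is selection-proof at level $\alpha$.*

*(b) For every trend $F$, the largest power $E_F\chi$ among selection-proof tests of level $\alpha$ is exactly*
$$\Phi(\Delta-c_\alpha).$$
*If $\Delta>0$, it is attained by the test $T_G>c_\alpha$ with $G=F-F^*$.*

*Proof.* By (2), $T_{\mathcal G}$ is nondecreasing in $Y$, so (a) follows from (3).

For (b), Theorem 1(b) forces $E_{F^*}\chi\le\alpha$. The Neyman–Pearson lemma for $F^*$ against $F$ then gives $E_F\chi\le\Phi(\Delta-c_\alpha)$. If $\Delta=0$, the constant test attains this bound.

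Otherwise $G=F-F^*$ is a bump, and $F^*$ has no kink where $G_k>0$. Hence

$$\sum_kg_k\mu_k^*=\sum_kG_k(\mu^*_k-\mu^*_{k+1})=0 . \tag{6}$$

Thus $T_G$ is $N(\Delta,1)$ under $P_F$ and $N(0,1)$ under $P_0$. By (a), the test $T_G>c_\alpha$ is selection-proof, and it attains the bound. ∎

**Fitted parameters.** Let $\mathcal G$ contain the bumps $F-F^*$ for all admissible parameters of (1) and all admissible sub-windows, extended by zero. Any fitted or hand-picked member $\hat G$ satisfies $T_{\hat G}\le T_{\mathcal G}$. The threshold $q_\alpha$, computed for a free walk, therefore also covers the fitting of $t_c,z,\omega,\phi$ and any movement of the starting date. The power at $F$ is at least $\Phi(\Delta-q_\alpha)$. For a family of $N$ bumps, $q_\alpha\le\sqrt{2\ln(N/\alpha)}$.

**Counting successes.** Apply the test to every selected candidate, over all dates and markets. If all trends are convex and each candidate's rule is monotone, then summing over candidates gives
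$$E[\text{number of rejections}]\le\alpha\,E[\text{number selected}].$$
This is the benchmark that a count such as 18 out of 22 requires.

**Which log-periodic laws can be tested.** Define

$$\kappa=\frac{|C|\sqrt{(z^2+\omega^2)\,((1-z)^2+\omega^2)}}{|B|\,z(1-z)} . \tag{7}$$

Differentiating (1) twice gives, for some phase $\phi'$,
$$F''=|B|z(1-z)\,x^{z-2}\big[1+\kappa\cos(\omega\ln x-\phi')\big].$$

- If $\kappa\le1$, the trend is convex. No selection-proof test has power above $\alpha$, however small the noise.
- If $\kappa>1$, the trend is strictly concave on a fraction $\arccos(1/\kappa)/\pi$ of each log-period. Then $\Delta>0$ once three consecutive dates fall in such an interval.

The ratio $\kappa$ is a second-derivative analogue of the hazard positivity condition of Bothmer and Meister (2003).

We evaluated (7) from the first parameter set listed for each bubble in Tables 2 and 5 of JS, taking $X$ to be the variable they fitted. Sixteen of the 18 fits have $\kappa>6$. The first Chilean bubble is marginal, with $\kappa\approx1.06$. The second has $\kappa\approx0.25$, so its fitted curve is convex and can be imitated by selection. This is the fit whose scaling ratio $e^{2\pi/\omega}\approx8.8$ was set aside by JS as extreme. Note that $\kappa>1$ makes an oscillation testable and does not make it significant.

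#### 2.3.3 Results at the peak

Theorem 2(b) gives the power before selection. Selection also flattens real oscillations, so we now bound the power after it. Let
$$S=\{X_k\le X_n\text{ for all }k\}$$
be the peak event. A further condition on the returns after the peak changes nothing, by independence. For $G=F-F^*$ put
$$M_0=\max_kG_k,\qquad M_1=\max_{k<n}\frac{G_k}{n-k},\qquad \gamma=\frac{\sqrt{M_0M_1}}{|g|}.$$
The number $\gamma$ depends only on the shape of $G$.

**Theorem 3.** *Suppose that $\Delta>0$ and $F_k\le F_n$ for all $k$.*

*(a) Every test with $E^S_{F^*}\chi\le\alpha$, even one designed for the peak rule alone, has $E_F^S\chi\le\Phi(\Delta-c_\alpha)$.*

*(b) For every threshold $c$,*
$$P_F^S(T_G>c)\ \ge\ \Phi(\Delta-c)-\gamma,$$
$$P_F^S(T_G\le c)\ \le\ \exp\!\Big[-\tfrac12\big(\Delta-c-\sqrt{8/\pi}\,\gamma\big)_+^2\Big].$$

*Proof.* We use two standard facts. Marginals of log-concave functions are log-concave (Prékopa, 1973). A law on the line whose density is a unit-variance normal density times a log-concave function is the law of $\psi(Z)$, with $Z$ standard normal and $\psi$ nondecreasing and 1-Lipschitz (Caffarelli, 2000). Since $S$ is convex, $T_G$ has such a law given $S$, whatever the trend.

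(a) The comparison here is a one-dimensional case of a result of Gopi et al. (2022). Let $Q_\theta$ be the law given $S$ for the trend $F^*+\theta G/\Delta$. By (6), $dQ_\theta/dQ_0\propto e^{\theta T_G}$. The best test of $Q_0$ against $Q_\Delta$ therefore rejects when $T_G>c$, where $Q_0(T_G>c)=\alpha$.

Put $p(\theta)=Q_\theta(T_G>c)$ and $a=-\Phi^{-1}(p(\theta))$. Since $Z-\psi(Z)$ is nondecreasing in $Z$,
$$p'(\theta)=\mathrm{Cov}\big(\psi(Z),\mathbf 1_{Z>a}\big)\le\mathrm{Cov}\big(Z,\mathbf 1_{Z>a}\big)=\varphi(a).$$
Thus $\Phi^{-1}(p(\theta))$ has derivative at most 1. Integrating from $0$ to $\Delta$ proves (a).

(b) Write $T_G=\Delta+\xi$, where $\xi=\sum_kg_k\varepsilon_k/|g|$, and let $b=-E_F^S\xi$. Put
$$D_j=\varepsilon_{n-j+1}+\dots+\varepsilon_n,\qquad H_j=E_F^SD_j,\qquad H_0=0.$$
Then $S=\{D_j\ge-d_j\text{ for all }j\}$, where $d_j=(F_n-F_{n-j})/\sigma\ge0$.

*Step 1: $H_j\le\sqrt{8j/\pi}$.* Embed $D$ in a standard Brownian motion. For $a>0$ consider the events
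$$S_a=\{D_j\ge-d_j-a\text{ for all }j\}\ \supset\ S_a'=\{D_t\ge-a\text{ for all }t\le n\}.$$
On a dyadic time grid, the density of $D$ restricted to $S_a$ is log-supermodular. Increasing functions are therefore positively correlated under it (Karlin and Rinott, 1980). The grid version of $S_a'$ is an increasing event, so conditioning on it raises the mean of $D_j$. Refining the grid gives $E[D_j\mid S_a]\le E[D_j\mid S_a']$.

Given $S_a'$, the variable $y=a+D_j$ has density proportional to $p_j(a,y)u(y)$. Here $p_j$ is the transition density of Brownian motion killed at zero, and $u(y)=2\Phi(y/\sqrt{n-j})-1$, with $u=1$ if $j=n$. Now $y\,p_j(a,y)/a$ is the density of the modulus of a three-dimensional Brownian motion started at distance $a$ from the origin. The mean of that modulus is at most $a+\sqrt{8j/\pi}$. Reweighting by the nonincreasing function $u(y)/y$ can only lower the mean. Hence $E[D_j\mid S_a]\le\sqrt{8j/\pi}$, and we let $a\to0$.

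*Step 2: $b\le\sqrt{8/\pi}\,\gamma$.* For $1\le j<n$ put
$$\nu_j=2H_j-H_{j-1}-H_{j+1}=-E_F^S[\varepsilon_{n-j}-\varepsilon_{n-j+1}].$$
By (4) and truncation, $\nu_j\ge0$. Also $H_n-H_{n-1}=E_F^S\varepsilon_1\ge0$, because $S$ is increasing in $\varepsilon_1$. Summing twice,
$$H_j=j(H_n-H_{n-1})+\sum_i\min(i,j)\,\nu_i .$$
By Step 1, linear interpolation and the concavity of the square root,
$$\sum_i\min(i,\tau)\,\nu_i\le\sqrt{8\tau/\pi}\qquad\text{for all real }\tau\in[1,n].$$
Take $\tau=M_0/M_1$, which lies in this range. Then $G_{n-i}\le M_1\min(i,\tau)$, and (2) gives
$$b\,|g|=\sum_iG_{n-i}\nu_i\le\sqrt{8M_0M_1/\pi}.$$

*Step 3.* The exponential bound now follows from Gaussian concentration for the 1-Lipschitz function $\psi(Z)$.

For the first bound, increase $\xi$ while fixing the orthogonal part of the noise. This adds a positive multiple of $G$ to the path. Given $S$, the density of $\xi$ is therefore $\varphi h$, with $h$ bounded and nonincreasing. With the positive measure $m=-dh$, Fubini's theorem gives $b=\int\varphi\,dm$ and
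$$P_F^S(\xi\le x)-\Phi(x)=\int\big[\Phi(\min(x,y))-\Phi(x)\Phi(y)\big]\,m(dy)\le\int\Phi(1-\Phi)\,dm .$$
The quantity $4\Phi(y)(1-\Phi(y))$ is the probability that a standard planar Gaussian vector falls outside the square of half-side $|y|$. It is at most $e^{-y^2/2}$, the probability of falling outside the inscribed disc. The last integral is thus at most $\sqrt{2\pi}\,b/4$, which is at most $\gamma$ by Step 2. Take $x=c-\Delta$. ∎

With only two or three oscillations $\gamma$ need not be small, and the exponential bound is the useful one. With many oscillations the loss disappears.

**Corollary.** *Sample (1) at $n+1$ equally spaced dates covering $x\in[x_0,x_1]$, with $x_0>0$ and noise variance $v$ per unit time. Let $C=a/\omega$, where $0<a<|B|z$. Let $\omega\to\infty$ and $\omega/n\to0$, with everything else fixed. Given $S$, the power of the test $T_G>c_\alpha$ tends to $\Phi(\Delta_\infty-c_\alpha)$, where*
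$$\Delta_\infty^2=\frac{a^2}{2v}\int_{x_0}^{x_1}x^{2z-2}\,dx .$$
*This is also the limiting power of the best test when the window is fixed in advance and the pure power law is known exactly.*

*Proof.* For large $\omega$ the trend is increasing, so Theorem 3 applies. Write $F=R+O$, where $R=A+Bx^z$ and $O$ is the oscillating term. Interpolate all sampled sequences linearly, with mesh $\delta$.

We have $\sup|O|=\mathcal O(1/\omega)$ and $R-\sup|O|\le F^*\le F$. Hence $M_0=\mathcal O(1/\omega)$, and $F^*\to R$ uniformly. The slopes of $F$ are uniformly bounded, and so are those of $F^*$, which are averages of them. Slopes of convergent convex functions converge almost everywhere, so $(F^*-R)'\to0$ in $L^2$.

Interpolation changes $O'$ by $\mathcal O(\omega/n)$. The Riemann–Lebesgue lemma then gives $\|O'\|^2\to v\Delta_\infty^2$, which proves the last assertion by the Neyman–Pearson lemma. It also gives $\Delta^2=\|G'\|^2/v\to\Delta_\infty^2$. Finally $M_1=\mathcal O(\delta)$ and $|g|^2=\delta\|G'\|^2$, so $\gamma^2=\mathcal O(1/\omega)$. ∎

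### 2.4 Heavy-tailed returns

#### 2.4.1 Identification of the statistic

Returns on emerging markets are far from Gaussian, and $\sigma$ is unknown. We now drop both assumptions.

Choose disjoint sets of dates, called *chains*. Choose weights $w_k$ that are nonincreasing in time along each chain and zero outside the chains. Let $\Gamma$ be the group of permutations of dates within chains, and define
$$p(r)=\frac1{|\Gamma|}\,\#\Big\{\pi\in\Gamma:\ \sum_kw_kr_{\pi(k)}\ge\sum_kw_kr_k\Big\}.$$
A typical chain joins the fast part of one oscillation to the slow part that follows it. Hore et al. (2025) use swaps within ordered pairs in a related way to test a monotone null hypothesis, without selection.

#### 2.4.2 Results

**Theorem 4.** *(a) Suppose that the law of $\varepsilon$ is invariant under $\Gamma$, as it is for independent and identically distributed noise with any tails. For every convex $F$, monotone $s$ and $\alpha\in(0,1)$,*
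$$P_F^s(p\le\alpha)\le\alpha .$$

*(b) Let the $\varepsilon_k$ be independent and identically distributed with mean 0 and variance 1. Let $F_k=\sqrt n\,f(k/n)$, where $f$ is continuously differentiable, not convex, and $f(0)=0$. Put $\Delta=\|(f-f^*)'\|_{L^2[0,1]}/\sigma$, where $f^*$ is the greatest convex minorant of $f$. Chains and weights can be chosen so that $\lim_nP_F(p\le\alpha)$ is arbitrarily close to $\Phi(\Delta-c_\alpha)$.*

The test thus reaches the Gaussian optimum of Theorem 2 without knowing the law of the noise.

*Proof.* (a) Along each chain $w$ is nonincreasing and $\mu$ is nondecreasing. The rearrangement inequality gives $\sum w_k\mu_{\pi(k)}\ge\sum w_k\mu_k$, and hence $p(r)\ge p(\varepsilon)$. It suffices to treat $p(\varepsilon)$.

Condition on the $\Gamma$-orbit of $\varepsilon$. The arrangements within the chains are then independent and uniform, and $p(\varepsilon)$ is a nonincreasing function of $\sum w_k\varepsilon_k$. Label the values in each chain by their ranks, breaking ties in a fixed way. Following Johnson et al. (2020), we use a Lehmer code: to each date attach the number of later dates in its chain with a smaller label. These digits are independent and uniform, and they determine the arrangement.

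Increase the digit at date $k$ by one, leaving the others fixed. This exchanges the label at $k$ with the next larger label among the later dates of the chain, say at $l$. The exchange has two effects:

- It weakly raises $X_k,\dots,X_{l-1}$ and leaves the other $X_i$, including $X_n$, unchanged.
- It does not decrease $\sum_i w_i\varepsilon_i$, because $w_k\ge w_l$.

So $s$ is nonincreasing in the digits, while $\mathbf 1\{p(\varepsilon)\le\alpha\}$ is nondecreasing. Such functions of independent variables are negatively correlated (Harris, 1960). On each orbit, therefore,
$$E[s\,\mathbf 1\{p(\varepsilon)\le\alpha\}]\le E[s]\,P(p(\varepsilon)\le\alpha)\le\alpha E[s].$$
Average over the orbits.

(b) Put $G=f-f^*$. As in (6), $\langle G',f'\rangle=\|G'\|^2$. Let $\tilde G\ge0$ be the piecewise linear interpolant of $G$ on a fixed grid, fine enough that $\tilde G'$ is close to $G'$ in $L^2$.

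Cut the graph of $\tilde G$ horizontally at the heights of its vertices. Each resulting strip is crossed by straight segments, alternately upwards and downwards, starting upwards and ending downwards. Pair each upward crossing, over a time interval $U^+$, with the next downward one, over $U^-$. All these intervals have disjoint interiors, and $\tilde G'=0$ almost everywhere outside them.

Let the dates $k$ with $k/n\in U^+\cup U^-$ form a chain. Give them one positive weight on $U^+$ and one negative weight on $U^-$, such that the weights sum to zero and converge to $\tilde G'$. This is possible because $\tilde G'$ integrates to zero over $U^+\cup U^-$.

By the central limit theorem, $n^{-1/2}\sum w_kr_k$ converges in law to $N(\langle\tilde G',f'\rangle,\sigma^2\|\tilde G'\|^2)$. There are finitely many chains. In each, the sample variance tends to $\sigma^2$ and $\max|r_k|/\sqrt n\to0$ in probability. By the central limit theorem for sampling without replacement (Hájek, 1960), the permutation law converges in probability to $N(0,\sigma^2\|\tilde G'\|^2)$. The power therefore tends to
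$$\Phi\Big(\frac{\langle\tilde G',f'\rangle}{\sigma\|\tilde G'\|}-c_\alpha\Big).$$
Refining the grid proves the claim. ∎

A search over $N$ designs fixed in advance remains valid if the smallest $p$ is multiplied by $N$.

## 3. Correlations across Markets

The 1994 anti-bubbles of JS were chosen because several indices fell after nearly simultaneous peaks. This is a joint selection on correlated paths.

Consider $d$ markets whose return vectors $r_k$ are independent Gaussian vectors with means $\mu_k$ and a known positive definite covariance matrix $V$. A rule is monotone if it is nonincreasing in every interior value of every market. Let $\mathcal C$ be the cone of drift arrays that are nondecreasing in time in each market. Let $\Delta_V$ be the distance from $\mu$ to $\mathcal C$ in the norm $\big(\sum_k a_k^{\mathsf T}V^{-1}a_k\big)^{1/2}$.

**Theorem 5.** *Suppose that all entries of $V$ are nonnegative.*

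*(a) For every drift in $\mathcal C$ and every monotone rule, (3) holds for the whole array of decelerations $(Y_{ik})$.*

*(b) Among tests that have level $\alpha$ for all such drifts and rules, the largest power at $\mu$ before selection is exactly $\Phi(\Delta_V-c_\alpha)$.*

*(c) If all markets have the same trend $F$, variance $\sigma^2$ and pairwise correlation $\rho$, then*
$$\Delta_V=\Delta(F)\sqrt{\frac{d}{1+(d-1)\rho}} .$$

*Proof.* (a) Define $\eta$ and $\beta$ in each market as in Theorem 1. Then $\mathrm{Cov}(\eta_{ik},\beta_{jl})=V_{ij}\delta_{kl}\ge0$, and the same proof applies.

(b) The case $\Delta_V=0$ is immediate. Otherwise let $\mu^*$ be the projection of $\mu$ on $\mathcal C$, and put $a_k=V^{-1}(\mu_k-\mu_k^*)$. The projection is characterised by $\mu^*\in\mathcal C$ and
$$\sum_ka_k\cdot\mu_k^*=0,\qquad \sum_ka_k\cdot m_k\le0\quad\text{for all }m\in\mathcal C .$$
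Take $m$ to be supported on one market and equal there to $\pm1$ or to $-\mathbf 1_{k\le j}$. This shows that in each market the partial sums of $a$ are nonnegative and end at zero.

By (2), the statistic $\sum_ka_k\cdot r_k/\Delta_V$ is nondecreasing in the decelerations. It is $N(0,1)$ for zero drift and $N(\Delta_V,1)$ for drift $\mu$. By (a), rejecting above $c_\alpha$ is valid, and it has the stated power. The Neyman–Pearson lemma for $\mu^*$ against $\mu$ shows that no valid test does better.

(c) Use $F^*$ in every market. Then $a_k=g_kV^{-1}\mathbf 1$, and $V^{-1}\mathbf 1=\mathbf 1/[\sigma^2(1+(d-1)\rho)]$ has positive entries. The projection conditions hold by (2) and (6), and $\Delta_V^2=|g|^2\,\mathbf 1^{\mathsf T}V^{-1}\mathbf 1$. ∎

Joint selection of positively correlated markets therefore cannot make a common non-convex oscillation look more significant than it would in free walks with the same correlations. The correlation does limit the evidence. For example, eight markets with $\rho=1/2$ carry the information of $16/9$ independent ones.

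## 4. Conclusions

The two parts of a log-periodic power law have different standing as evidence. The acceleration can be reproduced by selecting paths of a random walk. Oscillations with $\kappa>1$ cannot, under any monotone rule. The evidence that survives an unknown monotone selection is measured exactly by $\Delta$, the distance of the drift from the nondecreasing sequences.

This gives a precise form to the significance claim of JS. The tests allow selection by peak, rise and crash, a starting date moved by hand, and a search over parameters. Versions exist for heavy tails and for correlated markets. Sixteen of the 18 published fits lie well inside the testable region. Whether they are significant must be decided by applying the tests to the price data, which we have not done.

Three limitations remain. Monotonicity is an assumption about the observer, and a preference for visible oscillations violates it. Unknown volatility clustering is covered only when the noise is exchangeable within the chains. Finally, the power after selection has been bounded only for Gaussian returns on one market under the peak rule.
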